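\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Rm}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{lem}{Lemma}
\newtheorem{ad}{Addendum}
\newtheorem{hyp}{Hypothesis}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\def\lto{\longrightarrow}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{Gelfand's problem and the viscous Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the large time behaviour of the viscous Hamilton-Jacobi equation with a convex or concave Riemann initial condition, in any dimension and for a non-convex Hamiltonian. Along each ray, the distance to the inviscid solution is either $O(\log t)$ or at least of order $t^{1/4}$, and we determine which case occurs. In the first case, away from the edges of rarefaction fans, we compute the logarithmic term. This gives the logarithmic displacement of shocks and of their junctions. In dimension one, the question goes back to Gelfand.
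\end{abstract}

\section{Introduction}

We are interested in the behaviour for large $t$ of the solution $u(t,x):[0,\infty[\times\Rm^d\lto\Rm$ of
\begin{equation}\tag{VHJ}\label{VHJ}
\partial_tu+H(Du)=\Delta u,\qquad u(0,\cdot)=u_0 .
\end{equation}
The Hamiltonian $H:\Rm^d\lto\Rm$ is an arbitrary $C^3$ function. The initial condition is Lipschitz and stays at bounded distance from
$$
\sigma_K(x)=\max_{p\in K}\,p\cdot x,
$$
where $K$ is a convex polytope. The concave case reduces to this one by changing $u$ into $-u$.

For $d=1$, the derivative $\rho=\partial_xu$ solves the viscous conservation law
\begin{equation}\tag{CL}\label{CL}
\partial_t\rho+\partial_xH(\rho)=\partial_x^2\rho
\end{equation}
with a step-like initial condition, and the description of $\rho$ for large times is known as Gelfand's problem \cite{Ge}. It was solved by Il'in and Oleinik \cite{IO} for a convex flux, and by Weinberger \cite{We} for a general flux away from the shocks. The delicate point is the position of the shocks. Henkin and Shananin \cite{HS} and Henkin \cite{He} showed that, for a non-convex flux, they drift away from their inviscid position by a multiple of $\log t$. We treat this question in all dimensions.

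At leading order, $u$ is described by the inviscid solution emanating from $\sigma_K$, which is given by Hopf's formula \cite{BE,BO}:
$$
U(t,x)=\max_{p\in K}\big(p\cdot x-tH(p)\big).
$$
After scaling, the estimate of Crandall and Lions \cite{CL} reads $u-U=O(\sqrt t)$. It has been improved to $O(\log t)$ for uniformly convex Hamiltonians, see \cite{CD,CG}. We know of no earlier description of $u-U$ for general non-convex Hamiltonians when $d\geq2$.

Let us fix $\xi\in\Rm^d$, look along the ray $x=t\xi$, and set
$$
G(p)=H(p)-\xi\cdot p+U(1,\xi).
$$
The minimum of $G$ on $K$ is zero. We call the zeros of $G$ in $K$ the \emph{states} of the ray. There are several of them when the ray lies on a shock of $U$.

\begin{hyp}\label{h1}
There are finitely many states $p_1,\ldots,p_m$, none of them belongs to the convex hull of the others, and $G(p)\geq c\min_i|p-p_i|^2$ on $K$ for some $c>0$.
\end{hyp}

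\begin{thm}\label{t1}
If Hypothesis \ref{h1} holds, then $u(t,t\xi)-U(t,t\xi)=O(\log t)$. If it does not hold, then
$$
\liminf_{t\to\infty}\,t^{-1/4}\big(u(t,t\xi)-U(t,t\xi)\big)>0 .
$$
\end{thm}

To compute the logarithmic term, we denote by $F_i$ the face of $K$ which contains $p_i$ in its relative interior (it may be $K$ itself). We exclude the edges of rarefaction fans by the following condition, which is void when $F_i=K$.

\begin{hyp}\label{h2}
For each $i$ and each $p\in K\setminus F_i$, we have $DG(p_i)\cdot(p-p_i)>0$.
\end{hyp}

Let $E_i$ be the linear space parallel to $F_i$, and let $Q_i$ be the restriction to $E_i$ of the Hessian of $H$ at $p_i$. We identify quadratic forms with symmetric operators, so that $Q(z)=z\cdot Qz$. Under Hypothesis \ref{h1}, the form $Q_i$ is positive definite, and the open convex cone
$$
C_i=\{z\in E_i:\ z\cdot(p_j-p_i)<0\ \text{ for each $j\neq i$ such that }p_j\in F_i\}
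$$
is not empty.

We say that a function $\varphi$ on a cone has \emph{degree} $\beta$ if $\varphi(\lambda z)=\varphi(z)-\beta\log\lambda$ for each $\lambda>0$. Given an open convex cone $C$ of a Euclidean space $E$ and a positive definite form $Q$, we denote by $\gamma(C,Q)$ the supremum of the degrees of the functions $\varphi\in H^1_{loc}(C)$ such that
\begin{equation}\label{sub}
\Delta\varphi\geq\tfrac12Q(D\varphi)
\end{equation}
in the sense of distributions. We finally set
$$
\mu_i=\tr Q_i^{-1}+\gamma(C_i,Q_i),
$$
both terms being zero if $p_i$ is a vertex of $K$.

\begin{thm}\label{t2}
Under Hypotheses \ref{h1} and \ref{h2}, we have, locally uniformly in $y\in\Rm^d$,
$$
\lim_{t\to\infty}\frac{u(t,t\xi+y\log t)-U(t,t\xi)}{\log t}=\max_i\,(p_i\cdot y+\mu_i).
$$
\end{thm}

The exponent $\gamma$ is explicit in the main cases.

\begin{ad}
We have $0\leq\gamma(C,Q)<\infty$, and $\gamma(E,Q)=0$.

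If $C$ is a half-space with unit normal $n$, then $\gamma(C,Q)=2/Q(n)$.

If $C$ is a planar sector of angle $\omega$ and $Q(z)=q|z|^2$, then $\gamma(C,Q)=2\pi/(q\omega)$.
\end{ad}

Consider a ray with two states. The normal to the shock is $n=(p_2-p_1)/|p_2-p_1|$. We say that $p_i$ is \emph{sonic} if $DH(p_i)\cdot n=\xi\cdot n$, which means that its characteristics are tangent to the shock.

\begin{cor}\label{cor}
Assume Hypotheses \ref{h1} and \ref{h2}, with $m=2$. Then $\mu_i=\tr Q_i^{-1}+2/Q_i(n)$ if $p_i$ is sonic, and $\mu_i=\tr Q_i^{-1}$ otherwise. The viscous shock is displaced in the direction $n$ by
$$
s\log t+o(\log t),\qquad s=\frac{\mu_1-\mu_2}{|p_2-p_1|}.
$$
More precisely, $y\mapsto Du(t,t\xi+y\log t)$ converges weakly-$*$ in $L^\infty$ to $p_1$ on $\{y\cdot n<s\}$ and to $p_2$ on $\{y\cdot n>s\}$. The convergence is locally uniform on these two sets if $u_0$ is convex.
\end{cor}

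Two effects have no counterpart in \eqref{CL}. The expansion of a fan along the shock contributes to the displacement, through the trace of $Q_i^{-1}$. At a junction of several shocks, the displacement also depends on the angles between them, through $\gamma$. Examples are given in Section \ref{secex}. The one-dimensional results quoted above are not used, and all constants are derived here.

Let us state what is not done. We do not compute the coefficient of $\log t$ on the rays which satisfy Hypothesis \ref{h1} but not Hypothesis \ref{h2}. We do not describe the profile of $u$ inside the layer of width $o(\log t)$ around a shock. We do not treat Riemann data which are neither convex nor concave, which exist when $d\geq2$.

The proofs compare $u$ with envelopes of smooth functions. For the inviscid equation, such comparisons and their relation with the entropy condition are studied in \cite{Be}. With viscosity, a maximum of solutions only gives a lower bound. The upper bound comes from an inf-convolution of one barrier per state, an operation used for second order equations in \cite{ALL}. Each barrier is infinite outside a cone, so that a sonic shock acts as an absorbing wall. This recalls the explanation of Bramson's correction given in \cite{HNRR}. Solutions which are infinite on the boundary were studied by Lasry and Lions \cite{LL}, and used by Porretta and V\'eron \cite{PV} to construct homogeneous solutions in cones.

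Section \ref{secC} collects standard facts and normalizations. Section \ref{seccones} deals with the exponent $\gamma$ and contains the proof of the Addendum. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{sec1} and \ref{sec2}, and Corollary \ref{cor} in Section \ref{secex}.

\section{The viscous Riemann problem}\label{secC}

The letters $c$ and $M$ denote positive constants which may change from line to line.

\subsection{Comparison}

Solutions, sub-solutions and super-solutions of \eqref{VHJ} on $[0,\infty[\times\Rm^d$ are continuous, uniformly Lipschitz in $x$, and classical for $t>0$. Each Lipschitz initial condition gives a unique solution, see \cite{LSU}. A sub-solution which is initially below a super-solution remains so, because their difference grows at most linearly and satisfies a linear parabolic inequality with bounded drift.

A bounded change of $u_0$ thus produces a bounded change of $u$, and it is enough to prove the theorems for $u_0=\sigma_K$. We assume this until Section \ref{secex}. Comparison with affine solutions gives
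\begin{equation}\label{aff}
u(t,x)\geq p\cdot x-tH(p)\qquad\forall p\in K.
\end{equation}
Comparison with translates gives $u(t,x+z)\leq u(t,x)+\sigma_K(z)$, hence
\begin{equation}\label{grad}
Du(t,x)\in K.
\end{equation}
Let $P\subset K$ be a polytope contained in a linear subspace $E$, and let $\pi$ be the orthogonal projection onto $E$. If $u^P$ is the solution on $E$ with Hamiltonian $H_{|E}$ and initial condition $\sigma_P$, then
\begin{equation}\label{face}
u(t,x)\geq u^P(t,\pi x).
\end{equation}

\subsection{Normalizations}

Replacing $u$ by $u(t,x+t\xi)-tU(1,\xi)$ replaces $H$ by $G$. We therefore assume in the proofs of the theorems that
$$
\xi=0,\qquad \min_KH=0,\qquad U(t,0)=0 .
$$
Subtracting $p\cdot x$ from $u$ translates $K$ and $H$, so any given state can be moved to the origin. Finally, we may assume that $d\geq2$, by adding a variable on which nothing depends and replacing $K$ by $K\times\{0\}$. None of these operations affects the hypotheses or the numbers $\mu_i$.

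\section{Cones, barriers and exponents}\label{seccones}

Let $Q$ be a form such that $Q(z)\geq c_0|z|^2$, $c_0>0$. If $\varphi\in H^1_{loc}$ satisfies $\Delta\varphi\geq\frac12Q(D\varphi)-f$ with $f$ locally bounded, then testing against $\zeta^2$ and using Young's inequality gives
\begin{equation}\label{en}
\int\zeta^2\,Q(D\varphi)\leq\frac{16}{c_0}\int|D\zeta|^2+4\int f\zeta^2
\end{equation}
for each smooth compactly supported $\zeta$. Since $Q$ is convex, the inequality \eqref{sub} is preserved by mollification and by weak limits in $H^1_{loc}$.

\begin{defn}
Let $C\neq E$ be an open convex cone. A \emph{barrier} of degree $\beta>0$ for $(C,Q)$ consists of a non-empty open cone $\Gamma\subset C$ with $\overline\Gamma\setminus\{0\}\subset C$, and of a function $\Phi\in C^2(\Gamma)$ of degree $\beta$, which tends to $+\infty$ at each point of $\partial\Gamma\setminus\{0\}$ and satisfies
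$$
\Delta\Phi\leq\tfrac12Q(D\Phi).
$$
\end{defn}

A barrier satisfies $z\cdot D\Phi=-\beta$ and $\Phi(z)\geq-\beta\log|z|-M$. In particular, it also tends to $+\infty$ at the origin.

\begin{lem}\label{comp}
If $(C,Q)$ has a barrier of degree $\beta$, then $\gamma(C,Q)\leq\beta$.
\end{lem}

\begin{proof}
Suppose that $\varphi$ satisfies \eqref{sub} and has degree $a\beta$, with $a>1$. It is subharmonic, so its upper semi-continuous representative is the decreasing limit of its radial mollifications. These satisfy \eqref{sub} classically, hence $\varphi$ satisfies it in the viscosity sense. The function $\varphi-a\Phi$ is invariant under dilations and tends to $-\infty$ on $\partial\Gamma\setminus\{0\}$, so it has a maximum in $\Gamma$. At such a point, $a\Delta\Phi\geq\frac12a^2Q(D\Phi)$. This is impossible since $D\Phi\neq0$.
\end{proof}

\begin{lem}\label{expl}
Each non-empty open convex cone $C\neq E$ has a barrier. If $C$ is a half-space with unit normal $n$, it has barriers of each degree $\beta>2/Q(n)$.
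\end{lem}

\begin{proof}
Let $n\in C$ be a unit vector and $\theta\in]0,1[$. Set $g(z)=n\cdot z-\theta|z|$, $\Gamma=\{g>0\}$ and $\Phi=-\beta\log g$. With $k=\dim E$, we have $|Dg-n|=\theta$ and
$$
g^2\Delta\Phi=\beta\Big(|Dg|^2+\theta(k-1)\frac g{|z|}\Big)\leq\beta\big((1+\theta)^2+\theta k\big),
\qquad g^2Q(D\Phi)=\beta^2Q(Dg).
$$
In general, we take $\theta$ close to $1$, so that $\overline\Gamma\setminus\{0\}\subset C$, and then $\beta$ large. For a half-space, we take for $n$ the inner normal, and $\theta$ small.
\end{proof}

\begin{proof}[Proof of the Addendum]
Constants show that $\gamma\geq0$. A subharmonic function on $E$ is bounded above near the origin, so it cannot have a positive degree, and $\gamma(E,Q)=0$. For the other cones, $\gamma$ is finite by the two lemmas.

On the half-space $\{n\cdot z>0\}$, the function $-(2/Q(n))\log(n\cdot z)$ satisfies \eqref{sub} with equality. This gives $\gamma\geq2/Q(n)$, and the lemmas give the opposite inequality.

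On the sector $\{0<\theta<\omega\}$, the function $-(2/q)\log\big(r^{\pi/\omega}\sin(\pi\theta/\omega)\big)$ satisfies \eqref{sub} with equality. The same formula on slightly smaller sectors provides barriers, whose degrees tend to $2\pi/(q\omega)$.
\end{proof}

The following alternative will produce barriers of nearly optimal degree.

\begin{lem}\label{alt}
Let $d\geq2$, let $S$ be a connected open subset of the unit sphere of $\Rm^d$ with smooth non-empty boundary, and let $\Gamma$ be the open cone over $S$. Let $Q$ be positive definite on $\Rm^d$, and $\beta>0$. One at least of the following holds:
\begin{enumerate}
\item There exists $\Phi\in C^2(\Gamma)$ of degree $\beta$, tending to $+\infty$ on $\partial\Gamma\setminus\{0\}$, such that $\Delta\Phi\leq\frac12Q(D\Phi)$.
\item There exists $\varphi\in H^1_{loc}(\Gamma)$ of degree $\beta$ which satisfies \eqref{sub}.
\end{enumerate}
\end{lem}

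\begin{proof}
For large integers $l$, we consider the following problem for a function $\psi(\theta)$:
$$
-\Delta_S\psi+\beta(d-2)+\tfrac12Q(\nabla\psi-\beta\theta)=e^{-\psi}\ \text{ in }S,
\qquad\psi=l\ \text{ on }\partial S.
$$
On constants, the left hand side lies between two positive numbers. So a fixed negative constant is a sub-solution, and the constant $l$ is a super-solution. The growth in the gradient is quadratic, hence there exists a classical solution $\psi_l$ between them, see \cite{AC}. By the maximum principle, $\psi_l$ is non-decreasing in $l$.

The function $\varphi_l(x)=\psi_l(x/|x|)-\beta\log|x|$ has degree $\beta$, and
$$
\Delta\varphi_l=\tfrac12Q(D\varphi_l)-f_l,\qquad f_l=|x|^{-2}e^{-\psi_l}.
$$
The functions $f_l$ are locally uniformly bounded. Let $a_l$ be the mean of $\varphi_l$ on a fixed closed ball of $\Gamma$. By \eqref{en} and the Poincar\'e inequality, $\varphi_l-a_l$ is bounded in $H^1_{loc}(\Gamma)$. The sequence $a_l$ is non-decreasing.

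If $a_l\lto\infty$, we extract a subsequence along which $\varphi_l-a_l$ converges weakly in $H^1_{loc}$ and almost everywhere. Then $f_l\lto0$ in $L^1_{loc}$, and the limit satisfies 2.

If $a_l$ is bounded, then $\varphi_l$ is bounded in $L^1_{loc}$. Since $\Delta\varphi_l\geq-f_l$, the mean value inequality bounds $\varphi_l$ locally from above, and it is also locally bounded from below. Bounded solutions of semilinear equations with quadratic growth in the gradient satisfy interior $C^{2,\alpha}$ estimates, see \cite{LU}, Chapter 4. So $\varphi_l$ converges in $C^2_{loc}$ to a function $\Phi$ of degree $\beta$, with $\Delta\Phi\leq\frac12Q(D\Phi)$. It tends to $+\infty$ on the boundary because $\Phi\geq\varphi_l$ for each $l$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{sec1}

Under Hypothesis \ref{h1}, the cones
$$
D_i=\{x\in\Rm^d:\ x\cdot(p_j-p_i)<0\quad\forall j\neq i\}
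$$
are not empty. The upper bounds of both theorems come from the following result.

\begin{prop}\label{up}
Assume Hypothesis \ref{h1}. For each $i$, let $A_i$ be a positive definite form on $\Rm^d$ such that $H(p)\geq\frac12A_i(p-p_i)$ for $p\in K$ close to $p_i$, and let $(\Gamma_i,\Phi_i)$ be a barrier of degree $\beta_i$ for $(D_i,A_i)$. If $m=1$, take instead $\Gamma_1=\Rm^d$, $\Phi_1=0$, $\beta_1=0$. Set $\kappa_i=\tr A_i^{-1}+\beta_i$. Then, for each $R>0$,
$$
\limsup_{t\to\infty}\ \sup_{|y|\leq R}\Big(\frac{u(t,y\log t)}{\log t}-\max_i(p_i\cdot y+\kappa_i)\Big)\leq0 .
$$
\end{prop}

\begin{proof}
We fix $\delta>0$. There exist $r\in]0,\delta]$ and $c>0$ such that, for $p\in K$ with $|p-p_i|\leq r$,
\begin{equation}\label{near}
H(p)\geq\tfrac12A_i(p-p_i),\qquad x\cdot(p-p_j)\leq-c|x|\quad\forall j\neq i,\ \forall x\in\Gamma_j .
\end{equation}
There exists $h>0$ such that $H\geq h$ at the points of $K$ whose distance to the states is more than $r$.

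Given $B\geq1$, we define on $[1,\infty[\times\Gamma_i$ the function
$$
V_i(t,x)=p_i\cdot x+\frac{A_i^{-1}(x)}{2t}+B\frac{A_i^{-1}(x)^2}{t^3}+\Phi_i(x).
$$
At each point where $p=DV_i(t,x)$ belongs to $K$, we have, see Appendix \ref{app},
\begin{align}
\partial_tV_i+\tfrac12A_i(p-p_i)-\Delta V_i&\geq-\kappa_i/t-M_B/t^2,\label{a}\\
\partial_tV_i&\geq-M\big(B^{-1/3}+1/t\big),\label{b}\\
\partial_tV_i&\geq-M_B/t^2\qquad\text{if $|p-p_j|\leq r$ for some $j\neq i$,}\label{c}
\end{align}
where $M$ does not depend on $B$. We fix $B$ such that $mMB^{-1/3}\leq h/2$.

We also set
$$
\Lambda(y)=\delta\log\sum_ie^{(p_i\cdot y+\kappa_i)/\delta}+\delta+\delta|y|^2,
\qquad W(t,x)=\Lambda(x/\log t)\,\log t .
$$
The Hessian of $\Lambda$ is bounded, hence $\Delta W\leq M_\delta/\log t$. With $y=x/\log t$ and $p=DW(t,x)$, we have $t\,\partial_tW=\Lambda(y)-p\cdot y$. Since $\Lambda(y)\geq p_i\cdot y+\kappa_i+\delta+\delta|y|^2$, we get
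\begin{equation}\label{W}
t\,\partial_tW\geq\kappa_i+\delta-\frac{|p-p_i|^2}{4\delta}\qquad\forall i .
\end{equation}

We now compare $u$ with the inf-convolution of $W,V_1,\ldots,V_m$, by considering
$$
\Psi=u(t,x_0+x_1+\cdots+x_m)-W(t,x_0)-\sum_{i=1}^mV_i(t,x_i)
$$
on $[t_0,T]\times\Rm^d\times\Gamma_1\times\cdots\times\Gamma_m$, with $t_0\geq 2$. The function $u$ grows at most linearly, $W$ and $V_i$ grow at least quadratically, and $V_i$ tends to $+\infty$ on $\partial\Gamma_i$. So $\Psi$ has a maximum. We claim that it can only be reached at $t=t_0$, provided $t_0$ is large enough, independently of $T$.

At a maximum with $t>t_0$, all the functions $u$, $W$, $V_i$ have the same gradient $p$, which belongs to $K$ by \eqref{grad}. Moreover $\Delta u\leq\Delta W$, $\Delta u\leq\Delta V_i$ for each $i$, and
$$
0=\partial_tu+H(p)-\Delta u\geq\partial_tW+\sum_j\partial_tV_j+H(p)-\Delta u .
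$$
Suppose that $|p-p_i|\leq r$ for some $i$. We use \eqref{near} and \eqref{a} for this index, \eqref{c} for the others, and \eqref{W}, to obtain
$$
0\geq\frac{3\delta}{4t}-\frac{mM_B}{t^2}.
$$
Otherwise $H(p)\geq h$, and \eqref{b}, \eqref{W} and the bound on $\Delta W$ give
$$
0\geq\frac h2-O\Big(\frac1{\log t}\Big).
$$
Both inequalities fail for large $t$, which proves the claim.

It follows that $\Psi$ is bounded above for $t\geq t_0$. We fix points $x_i\in\Gamma_i$ for $1\leq i\leq m$. The values $V_i(t,x_i)$ are bounded and $u$ is Lipschitz, so $u(t,x)\leq W(t,x)+M$ for all $t\geq t_0$ and all $x$. For $|y|\leq R$,
$$
\Lambda(y)\leq\max_i(p_i\cdot y+\kappa_i)+\delta(\log m+1+R^2),
$$
and $\delta$ is arbitrary.
\end{proof}

Under Hypothesis \ref{h1}, we can take for $A_i$ a small multiple of the identity, with the barriers of Lemma \ref{expl}. Together with \eqref{aff}, this gives $0\leq u(t,0)\leq M\log t$ for large $t$.

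We now assume that Hypothesis \ref{h1} fails. If $H$ grows at least quadratically in $K$ near each state, then the states are finite in number and the inequality of Hypothesis \ref{h1} holds. So there are two cases.

In the first case, there exist a state, which we move to the origin, and a sequence $q_k\lto0$ in $K\setminus\{0\}$ such that $H(q_k)=o(|q_k|^2)$. We may assume that $q_k/|q_k|\lto e$. Since $DH(0)\cdot q_k\geq0$, Taylor's formula gives $DH(0)\cdot e=0$ and $D^2H(0)(e,e)\leq0$. Since $K$ is a polytope, $se\in K$ for small $s\geq0$, and then $H(se)\leq Ms^3$. Let $w(t,z)$ solve the heat equation on $\Rm$ with initial condition $\max(z,0)$. We have $0\leq\partial_zw\leq1$ and $w(t,0)=\sqrt{t/\pi}$. For small $s$, the function $s\,w(t,e\cdot x)-Ms^3t$ is a sub-solution which is initially below $\sigma_K$. Hence
$$
u(t,0)\geq s\sqrt{t/\pi}-Ms^3t,
$$
and the choice $s=\varepsilon t^{-1/4}$, with $\varepsilon$ small, gives $u(t,0)\geq ct^{1/4}$.

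In the second case, a state, which we move to the origin, is a convex combination with positive coefficients of finitely many other states. Let $P$ be their convex hull, $E$ its span and $k=\dim E$. The origin is interior to $P$ in $E$. As a consequence, $H(q)\leq M|q|^2$ on $P$, and $u^P(t,z)\geq\sigma_P(z)\geq c|z|$ by \eqref{aff}. Since $Du^P\in P$, the function $v=e^{-Mu^P}$ satisfies $\partial_tv\leq\Delta v$ and $v\leq e^{-Mc|z|}$. The maximum principle on the cube $[-R,R]^k$ yields
$$
v(t,z)\leq e^{-McR}+2^ke^{-kt/R^2}\prod_{l=1}^k\cos(z_l/R).
$$
Taking $R=t^{1/3}$ and using \eqref{face}, we get $u(t,0)\geq ct^{1/3}$ for large $t$. Theorem \ref{t1} is proved. \qed

\section{Proof of Theorem \ref{t2}}\label{sec2}

We assume both hypotheses. The upper bound follows from Proposition \ref{up} and from the next lemma.

\begin{lem}
For each $\delta>0$, the data of Proposition \ref{up} can be chosen such that $\kappa_i\leq\mu_i+\delta$ for each $i$.
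\end{lem}

\begin{proof}
We fix $i$ and move $p_i$ to the origin. Let $\pi$ be the orthogonal projection onto $E_i$. The vector $b=DH(0)$ is orthogonal to $E_i$. Writing $q\in K$ as a convex combination of vertices, we deduce from Hypothesis \ref{h2} that $b\cdot q\geq c|q-\pi q|$. Taylor's formula then gives, for $q\in K$,
$$
H(q)\geq c|q-\pi q|+\tfrac12Q_i(\pi q)-M|q|\,|q-\pi q|-M|q|^3 .
$$
For each integer $N\geq2$, we thus have $H\geq\frac12A^N$ near the origin in $K$, where
$$
A^N(q)=(1-1/N)\,Q_i(\pi q)+N|q-\pi q|^2 .
$$
Moreover $\tr(A^N)^{-1}\lto\tr Q_i^{-1}$. This settles the case $m=1$. For $m\geq2$, it is enough to prove that $(D_i,A^N)$ has a barrier of degree $\beta=\gamma(C_i,Q_i)+\delta/2$ for infinitely many $N$.

Suppose not. We exhaust $D_i$ by an increasing sequence of cones $\Gamma^N$ over smooth connected domains of the sphere, with $\overline{\Gamma^N}\setminus\{0\}\subset D_i$. For large $N$, Lemma \ref{alt} gives a function $\varphi_N$ of degree $\beta$ on $\Gamma^N$ such that $\Delta\varphi_N\geq\frac12A^N(D\varphi_N)$. The forms $A^N$ have a common positive lower bound, so \eqref{en} shows that $A^N(D\varphi_N)$ is bounded in $L^1_{loc}(D_i)$. After subtracting constants, a subsequence converges weakly in $H^1_{loc}(D_i)$ to a function $\varphi$ of degree $\beta$ such that
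$$
D\varphi\in E_i\ \text{ a.e.},\qquad\Delta\varphi\geq\tfrac12Q_i(D\varphi).
$$
If $E_i=\{0\}$, then $\varphi$ is constant, which contradicts $\beta>0$. Otherwise, since the fibres of $\pi$ in $D_i$ are convex, we have $\varphi=\bar\varphi\circ\pi$, where $\bar\varphi$ has degree $\beta$ and satisfies \eqref{sub} on $\pi(D_i)$.

We have $\pi(D_i)=C_i$. The inclusion $\subset$ is clear. Conversely, if $z\in C_i$, then $z-sb\in D_i$ for large $s$, because $b\cdot p_j$ vanishes if $p_j\in F_i$ and is positive if not. We conclude that $\beta\leq\gamma(C_i,Q_i)$, a contradiction.
\end{proof}

The lower bound is obtained from the following proposition, by taking the supremum over $\beta$ and then the maximum over $i$.

\begin{prop}
Let $\varphi\in H^1_{loc}(C_i)$ have degree $\beta\geq0$ and satisfy \eqref{sub} for the form $Q_i$. Then, for each $R>0$,
$$
\liminf_{t\to\infty}\ \inf_{|y|\leq R}\Big(\frac{u(t,y\log t)}{\log t}-p_i\cdot y\Big)\geq\mu:=\tr Q_i^{-1}+\beta .
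$$
\end{prop}

\begin{proof}
We move $p_i$ to the origin and drop the index $i$. If $p_i$ is a vertex, then $\mu=0$ and \eqref{aff} suffices. Otherwise, \eqref{face} allows us to work in $E$ and to replace $K$ by $F$, which contains the origin in its interior. Since $z\cdot D\varphi=-\beta$, the function
$$
V(t,z)=\frac{Q^{-1}(z)}{2t}+\varphi(z)+\mu\log t
$$
satisfies, in the sense of distributions on $]0,\infty[\times C$,
\begin{equation}\label{model}
\partial_tV+\tfrac12Q(DV)-\Delta V=\tfrac12Q(D\varphi)-\Delta\varphi\leq0 .
\end{equation}

We first regularize $V$. Choose $e\in C$ at distance more than $2$ from $\partial C$, such that $e\cdot p_j\leq-1$ for all the other states $p_j\in F$. If $C=E$, then $\beta=0$, and we take $\varphi=0$ and $e=0$. Let $\chi$ be a smooth radial probability density supported in the unit ball. For $L\geq1$, set
$$
\varphi_L(z)=\int\varphi(z+Lw)\chi(w)\,dw=\varphi_1(z/L)-\beta\log L,
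$$
and define $V_L$ in the same way. On $\overline C+Le$, the smooth function
$$
V_L(t,z)=\frac{Q^{-1}(z)+cL^2}{2t}+\varphi_L(z)+\mu\log t
$$
satisfies $\partial_tV_L+\frac12Q(DV_L)\leq\Delta V_L$, by \eqref{model} and Jensen's inequality.

For $z\in\overline C+Le$, the ball $B(z,2L)$ is contained in $C$. By \eqref{en}, the mean of $|D\varphi|$ on $B(z,L)$ is at most $M/L$. It follows that, for $z_0\in\overline C$,
$$
|D\varphi_L(z_0+Le)|\leq M/L,\qquad\Big|\frac d{dL}\,\varphi_L(z_0+Le)\Big|\leq M/L .
$$
We integrate the second bound from $L$ to $L'=L+|z_0|$. Since $\varphi_{L'}(z_0+L'e)\leq\varphi_1(e+z_0/L')\leq M$, we obtain
\begin{equation}\label{log}
\varphi_L(z_0+Le)\leq M\log(1+L+|z_0|).
\end{equation}

We now fix $0<a<b<1$, and $r>0$ such that $q\in F$ and $H(q)\leq Q(q)/2b$ whenever $|q|\leq r$. Let $\eta>0$ be such that $|Q^{-1}z|\leq r/2$ for $|z|\leq2\eta$. Taking $p=bQ^{-1}x/t$ in \eqref{aff}, we get
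\begin{equation}\label{quad}
u(t,x)\geq b\,Q^{-1}(x)/2t\qquad\text{for }|x|\leq\eta t .
\end{equation}
Given a large time $T$, we set $L=(\log T)^2$ and consider $v(t,x)=aV_L(t,x+2Le)$ on the compact set
$$
\Omega=\{(t,x):\ L^2\leq t\leq T,\quad x\in\overline C-Le,\quad|x|\leq\eta t\}.
$$
The constants below do not depend on $T$. For large $T$ we have $|Dv|\leq r$ on $\Omega$, hence $H(Dv)\leq\frac a2Q(DV_L)$, and $v$ is a sub-solution of \eqref{VHJ} there. By \eqref{log}, \eqref{quad} and the inequality $L^2\leq t$,
$$
v\leq\frac{a+b}2\cdot\frac{Q^{-1}(x)}{2t}+M\log t\leq(1-c)u+M\log t\qquad\text{on }\Omega .
$$
We use this to bound $v-u$ on the three parts of the parabolic boundary of $\Omega$.
\begin{itemize}
\item If $t=L^2$, then $v-u\leq2M\log L$, since $u\geq0$.
\item If $|x|=\eta t$, then $u\geq ct$ by \eqref{quad}, so $v\leq u$ for large $T$.
\item If $x+Le\in\partial C$, then $p_j\cdot x=-L\,p_j\cdot e\geq L$ for some state $p_j$. By \eqref{aff}, $u\geq(\log T)^2$, so $v\leq u$ for large $T$.
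\end{itemize}
The maximum principle gives $u\geq v-2M\log L$ on $\Omega$. For $|y|\leq R$ and large $T$, the point $(T,y\log T)$ belongs to $\Omega$, and $\varphi_L(y\log T+2Le)\geq-M-\beta\log L$. Therefore
$$
u(T,y\log T)\geq a\mu\log T-M\log\log T .
$$
Since $a<1$ is arbitrary, this proves the proposition, and Theorem \ref{t2} with it.
\end{proof}

\section{Shocks and junctions}\label{secex}

We first prove Corollary \ref{cor}. By Hypothesis \ref{h2}, the state $p_i$ is sonic if and only if the other state belongs to $F_i$. The cone $C_i$ is then a half-space of $E_i$ with normal $\pm n$, and otherwise $C_i=E_i$. The value of $\mu_i$ follows from the Addendum.

The functions of $y$ appearing in Theorem \ref{t2} have the bounded gradients $Du(t,t\xi+y\log t)$. These converge weakly-$*$ to the gradient of $\max_i(p_i\cdot y+\mu_i)$. If $u_0$ is convex, then so is $u(t,\cdot)$, see \cite{GGIS}. The gradients then converge locally uniformly on the open set where the limit is smooth. \qed

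For \eqref{CL}, we find $\mu_i=3/H''(p_i)$ for a state at which the shock is attached to a fan, and $\mu_i=0$ for a non-sonic end state. Take for example $H(p)=p^3$ and $K=[-2,2]$. The shock joins $-2$ to $1$, and it is located at
$$
x=3t-\tfrac16\log t+o(\log t).
$$
The factor $3$ can be checked independently for $H(p)=\frac12(|p|-1)^2$ and $u_0=2|x|$, although this Hamiltonian has a corner. On $\{x>0\}$, the function $v=e^{-(u-x)/2}$ solves the heat equation with initial condition $e^{-x/2}$, and the symmetry of $u$ gives the absorbing condition $\partial_xv=v/2$ at $x=0$. So $v(t,0)$ is of order $t^{-3/2}$, and $u(t,0)=3\log t+O(1)$.

We end with a junction. Let $d=2$, let $p_1,p_2,p_3$ be the vertices of a triangle contained in the interior of $K$, with angles $\theta_1,\theta_2,\theta_3$, and let
$$
H(p)=|p-p_1|^2\,|p-p_2|^2\,|p-p_3|^2 .
$$
Three shocks of $U$ meet along the ray $\xi=0$, and both hypotheses hold. The form $Q_i$ is a multiple of the identity and $C_i$ is a sector of angle $\pi-\theta_i$. For $\{i,j,k\}=\{1,2,3\}$, we get
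$$
\mu_i=\frac1{|p_i-p_j|^2\,|p_i-p_k|^2}\Big(1+\frac\pi{\pi-\theta_i}\Big).
$$
In the sense of Theorem \ref{t2}, the viscous junction is located at $y_*\log t+o(\log t)$, where $y_*$ is the point at which the three functions $p_i\cdot y+\mu_i$ are equal.

\appendix
\section{A barrier computation}\label{app}

We prove \eqref{a}, \eqref{b} and \eqref{c}, dropping the index $i$ except in $p_i$. With $s=A^{-1}(x)/t^2$, we have
$$
\partial_tV=-\frac s2-3Bs^2,\qquad p-p_i=(1+4Bs)\frac{A^{-1}x}t+D\Phi .
$$
Since $|A^{-1}x|^2\leq st^2\tr A^{-1}$ and $x\cdot D\Phi=-\beta$,
\begin{align*}
\Delta V&\leq(1+12Bs)\,\frac{\tr A^{-1}}t+\Delta\Phi,\\
\tfrac12A(p-p_i)&=\tfrac12(1+4Bs)^2s-(1+4Bs)\frac\beta t+\tfrac12A(D\Phi).
\end{align*}
The left hand side of \eqref{a} is thus at least
$$
Bs^2-(1+12Bs)\frac\kappa t\geq-\frac\kappa t-\frac{36B\kappa^2}{t^2}.
$$

Next, the quantity $w=s+4Bs^2$ satisfies $-\partial_tV\leq w$ and
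\begin{equation}\label{euler}
tw=x\cdot(p-p_i)+\beta .
\end{equation}
Since $p\in K$ and $|x|\leq Mt\sqrt s$, we get $w\leq M(w/B)^{1/4}+\beta/t$. Young's inequality gives $w\leq M(B^{-1/3}+1/t)$, which is \eqref{b}.

Finally, if $|p-p_j|\leq r$ for some $j\neq i$, then \eqref{near} and \eqref{euler} give $0\leq\beta-c|x|$. So $s\leq M/t^2$, and \eqref{c} follows.

\end{document}
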